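\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb,url}
\spnewtheorem{algo}{Algorithm}{\bfseries}{\rmfamily}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\newcommand{\phase}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\txt}{\operatorname{txt}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exon assembly by spliced alignment:\\
subquadratic when sparse, subcubic when dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Spliced alignment selects, from $k$ candidate exons in a DNA sequence of
length $\Theta(n)$, the chain most similar to a known gene of length $n$.
Gelfand et al.\ solved the problem in time $O(n^3)$.
For the sparse case $k=O(n)$, Tiskin obtained time $O(n^{2.25})$,
and the best bound to date is $O(n^2\log n)$, due to Sakai.
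We solve the sparse case in time $O(n^2\log\log n/\log n)$.
The main tool is a sublinear-time product of an implicit highest-score
matrix with a bit-packed vector.
For arbitrary real scores, we obtain time $O(n^2\log n+kn)$, and also
time $O(n^{2.686})$ for every $k$.
A reduction from clique detection shows that, under the standard clique
hypotheses, the bound $kn$ is optimal for combinatorial algorithms up to
subpolynomial factors in the whole range $n\le k\le n^2$, and that the dense
case has exponent at least that of matrix multiplication.
\end{abstract}

\section{Introduction}

To predict the structure of a gene, one has to decide which of many
candidate exons are actually spliced together.
The \emph{spliced alignment} method of Gelfand et al.\ \cite{GMP}
decides this by similarity to a related gene.
The input is a string $a$ of length $m$ with $k$ marked substrings,
the candidate exons, and a string $b$ of length $n$.
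The task is to choose non-overlapping candidates whose concatenation
has the highest alignment score against $b$.
As in earlier work, we take $m=\Theta(n)$.
The algorithm of \cite{GMP} runs in time $O(n^3)$, and we know of no
earlier improvement on this in the \emph{dense} case $k=\Theta(n^2)$.

The \emph{sparse} case $k=O(n)$ has received more attention.
Kent et al.\ \cite{KLZ} solved it in time $O(n^{2.5})$.
Tiskin improved this to $O(n^{2.25})$ \cite{T07} and later to
$O(n^2\log^2 n)$ \cite{Tbook}.
Sakai \cite{Sakai} reached $O(n^2\log n)$, the best bound known to us.
This line of work concerns the longest common subsequence (LCS) score and
its variants with constant rational weights.
Real weights were left open in \cite{T07}.

In this paper, we prove three results. Here $\eps>0$ is any constant,
and $\omega$ is the exponent of matrix multiplication.
\begin{itemize}
\item For the LCS score over any alphabet, spliced alignment can be solved in time
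$O(n^2/\log^{2-\eps}n+kn\log\log n/\log n)$ (Theorem~\ref{th-sparse}).
In the sparse case this is $o(n^2)$, and improves on \cite{Sakai}
by a factor of $\log^2 n/\log\log n$.
The first term is within a factor of $\log^\eps n$ of the best known
bounds for plain LCS \cite{MP,Grabowski}, which is the case of a single exon.
\item For arbitrary real scores, it can be solved in time $O(n^2\log n+kn)$,
and also in time $O(n^{(3+\omega)/2+\eps})$ regardless of $k$
(Theorem~\ref{th-dense}).
\item A polynomial improvement on $kn$ by a combinatorial algorithm,
at any density, would give a faster combinatorial algorithm for clique detection.
An exponent below $\omega$ in the dense case would give a faster general one
(Theorem~\ref{th-lower}).
\end{itemize}

Unlike \cite{T07}, we do not build a highest-score matrix for each exon.
We preprocess a fixed family of substrings of $a$, such that every exon
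splits into a constant number of them, in the manner of interval product
queries \cite{AS}.
A score vector is then passed through one such substring in time
$O(n\log\log n/\log n)$, by reading only a small part of its implicit matrix.
For vectors stored with one element per word, this operation
was known to take linear time \cite{Gaw}.

All our algorithms are deterministic, and run on a word RAM with
$\Theta(\log n)$-bit words. A character fits in a word.
In Section~\ref{s-dense}, real numbers are added and compared at unit cost.

\section{Highest-score vectors and comparator networks}

Let $a=\alpha_1\alpha_2\ldots$ and $b=\beta_1\beta_2\ldots$
We pad both strings at the end to a common length, a power of $2$ exceeding
both original lengths, and from now on denote this length by $n$.
The interval $[i:j]=\{i,\ldots,j\}$ has \emph{length} $j-i$, and
corresponds to the substring $\alpha_{i+1}\ldots\alpha_j$.
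It is \emph{canonical} if it has the form $[uh:(u+1)h]$,
where $h$ is a power of $2$.
The candidate exons form a set $E$ of $k$ intervals of positive length.
A \emph{chain} is a possibly empty sequence of members of $E$,
each ending no later than the next one starts.
We identify a chain with the concatenation of its substrings.

The \emph{alignment dag} has nodes $(i,x)\in[0:n]^2$,
with row $0$ at the top.
The edges entering $(i,x)$ from $(i-1,x)$, $(i,x-1)$ and $(i-1,x-1)$
carry the scores for deleting $\alpha_i$, inserting $\beta_x$,
and aligning these two characters.
For the LCS score, a diagonal edge scores $1$ if $\alpha_i=\beta_x$,
and all other edges score $0$.
Rows $i$ to $j$ form the \emph{strip} $[i:j]$.
Any rectangular part of the dag is a \emph{block}.

Let $H_{i,j}(x,y)$ be the highest score of a path from $(i,x)$ to $(j,y)$.
For $i<j$ and a vector $X$ indexed by $[0:n]$, define
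\[
\Phi_{i,j}(X)(y)=\max_{x\le y}\bigl(X(x)+H_{i,j}(x,y)\bigr),
\]
and let $\Phi_{i,i}$ be the identity.
These maps commute with elementwise maximum,
and $\Phi_{i,l}=\Phi_{j,l}\circ\Phi_{i,j}$ for $i\le j\le l$.
Let $S_j(y)$ be the highest score of a chain within $[0:j]$
against $\beta_1\ldots\beta_y$.
Then $S_0(y)=H_{0,0}(0,y)$, and by considering the last exon
we get the recurrence of \cite{GMP}:
\begin{equation}\label{eq-rec}
S_j=\max\Bigl(S_{j-1},\ \max_{[i:j]\in E}\Phi_{i,j}(S_i)\Bigr).
\end{equation}
The solution score is $S_j(y)$, where $j$, $y$ are the original string lengths.

Until the end of Section~\ref{s-sparse} we use the LCS score.
Call an integer vector \emph{unit-step} if all its \emph{increments}
$X(x)-X(x-1)$ are $0$ or $1$.
This property is preserved by elementwise maximum.

We recall the view of the dag as a comparator network,
following Krusche and Tiskin \cite{KT}.
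Given a unit-step vector $X$, put $X$ on row $i$,
put $X(0)$ on column $0$, and fill the strip $[i:j]$ by the usual
LCS recurrence. Row $j$ then holds $\Phi_{i,j}(X)$.
Mark each horizontal edge with the increase of the value along it,
and each vertical edge with $1$ minus this increase.
Suppose the increases on the left and top sides of a cell are $v,u\in\{0,1\}$.
The increase along its diagonal is $1$ for a match,
and $\max(u,v)$ for a mismatch.
Hence the pair of bits (bottom, right) equals the pair (left, top)
for a match, and equals this pair sorted into increasing order for a mismatch.
In particular, $\Phi_{i,j}(X)$ is unit-step.

A block of height $h$ and width $w$ is therefore a network on $h+w$ wires,
with comparators between adjacent wires.
Its input is the left side, read upwards, followed by the top side.
Its output is the bottom side, followed by the right side, read upwards.
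The left side of a strip carries only ones.

Consider any network of adjacent comparators on $N$ wires.
Put label $r$ on wire $r$, and run the labels through the network,
with each comparator sending the \emph{larger} label to the \emph{lower-numbered} wire.
Let $\pi(r)$ be the final wire of label $r$, and let $\sigma=\pi^{-1}$.
This is the seaweed permutation of \cite{Tbook}. Define
\[
D(p,q)=\#\{r\le p:\pi(r)>q\},\qquad p,q\in[0:N].
\]
The next lemma restates known facts \cite{KT,Tbook} in the form that we need.

\begin{lemma}\label{lm-net}
If $X$ and $Y$ are the vectors of prefix sums of the input and output bits, then
\begin{equation}\label{eq-prod}
Y(q)=\max_p\bigl(X(p)-D(p,q)\bigr).
\end{equation}
If the network is the concatenation of two networks with matrices
$D_1$, $D_2$, then $D(p,q)=\min_r\bigl(D_1(p,r)+D_2(r,q)\bigr)$.
\end{lemma}
\begin{proof}
For the empty network, $D(p,q)=\max(0,p-q)$, and the right-hand side of
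\eqref{eq-prod} equals $X(q)$ for every unit-step $X$.
Append a comparator on wires $q$, $q+1$.
It changes $Y$ only at $q$, to $\max(Y(q-1),Y(q+1)-1)$.
It changes $D$ only in column $q$, to $\min(D(p,q-1),D(p,q+1)+1)$.
So \eqref{eq-prod} follows by induction.
Each vector $-D(p,\cdot)$ is unit-step and changes by the same rule as $Y$.
The same induction over the second network, starting from
$X=-D_1(p,\cdot)$, gives the second claim. \qed
\end{proof}

\begin{lemma}[\cite{T15}]\label{lm-mult}
Given the permutations of two networks on $N$ wires,
the permutation of their concatenation can be computed in time $O(N\log N)$.
\end{lemma}
The result of \cite{T15} is stated for the $(\min,+)$-product of matrices
of the form $\#\{r>p:\pi(r)\le q\}=D(p,q)-p+q$.
The linear terms cancel in the product, so it applies by Lemma~\ref{lm-net}.

\section{Fast packed matrix-vector multiplication}

We now evaluate \eqref{eq-prod} in time sublinear in $N$.
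Let $t$ be the largest power of $2$ not exceeding $\delta\log n/\log\log n$,
where $\delta>0$ is a small constant.
We will use a constant number of functions, computable in polylogarithmic time,
whose arguments and values consist of $O(t)$ fields of $O(\log\log n)$ bits.
For small enough $\delta$, their arguments have at most $\frac12\log n$ bits.
As in \cite{MP}, we tabulate these functions in time $o(n)$,
and evaluate each by a constant-time \emph{lookup}.
Lists of such fields are \emph{packed}, $t$ fields to a word.

A unit-step vector is \emph{packed} by storing its values at multiples of $t$,
and the $t$ increments between each two of them.
Any element can then be read in constant time.
Conversion to or from a packed string of increments,
and adding a constant, take constant time per $t$ elements.
So does the elementwise maximum of two vectors:
if their values at the start of a group differ by more than $t$,
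we copy the larger group, and otherwise we use a lookup.

A \emph{square} of side $s$ is a set $[p_0:p_0+s]\times[q_0:q_0+s]$
of index pairs in $D$, where $p_0$, $q_0$, $s$ are multiples of $t$.
Given a packed vector $X$, the \emph{product} for this square is
the packed form of the unit-step vector
\[
q\mapsto\max_{p\in[p_0:p_0+s]}\bigl(X(p)-D(p,q)\bigr),\qquad q\in[q_0:q_0+s].
\]

\begin{lemma}\label{lm-sub}
Let a square of side $s$ be divided regularly into subsquares of side $s'$.
If the product for any subsquare can be computed in time $\tau\ge s'/t$,
then the product for the square can be computed in time $O(\tau s/s')$.
\end{lemma}
\begin{proof}
Write $F(p,q)=X(p)-D(p,q)$.
For $p\le p'$, the difference $D(p',q)-D(p,q)=\#\{p<r\le p':\pi(r)>q\}$
is non-increasing in $q$. Therefore,
\begin{equation}\label{eq-monge}
F(p,q')+F(p',q)\le F(p,q)+F(p',q')\qquad(p\le p',\ q\le q').
\end{equation}
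It follows that the least $p\in[p_0:p_0+s]$ maximising $F(p,q)$,
denoted $p(q)$, is non-decreasing in $q$.

Let $P_u=[p_0+us':p_0+(u+1)s']$ for $0\le u<s/s'$,
and $q_v=q_0+vs'$ for $0\le v\le s/s'$.
Define $M(u,v)=\max_{p\in P_u}F(p,q_v)$.
This is an end element of the product for a subsquare,
so it can be computed in time $O(\tau)$.
For $u<u'$ and $v<v'$, choose $p\in P_u$ attaining $M(u,v')$
and $p'\in P_{u'}$ attaining $M(u',v)$.
Since $p\le p'$, inequality \eqref{eq-monge} gives
\[
M(u,v')+M(u',v)\le M(u,v)+M(u',v').
\]
For such a matrix, the algorithm of Aggarwal et al.\ \cite{SMAWK}
finds the least maximising row $u(v)$ of every column $v$,
using $O(s/s')$ steps and element evaluations.

The interval $P_{u(v)}$ is the first one containing $p(q_v)$.
Hence $u(v)$ is non-decreasing, and for $q\in[q_v:q_{v+1}]$
the point $p(q)$ lies in some $P_u$ with $u(v)\le u\le u(v+1)$.
On $[q_v:q_{v+1}]$, the required vector is thus the elementwise maximum
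of the products for the subsquares $P_u\times[q_v:q_{v+1}]$ with these $u$.
Over all $v$ there are at most $2s/s'$ such subsquares,
each costing $O(\tau+s'/t)$. \qed
\end{proof}

A square of side $t$ is a \emph{tile}.
The \emph{code} of the tile with corner $(p_0,q_0)$ consists of
\begin{itemize}
\item for each $p_0<r\le p_0+t$, a bit telling whether $\pi(r)>q_0$;
\item for each $q_0<r\le q_0+t$, the value $\sigma(r)-p_0$,
clipped to the range $[0:t+1]$.
\end{itemize}
The code determines $D(p,q)-D(p_0,q_0)$ throughout the tile,
since this equals
\[
\#\{p_0<r\le p:\pi(r)>q_0\}-\#\{q_0<r\le q:\sigma(r)\le p\}.
\]
Given the code and the \emph{corner value} $D(p_0,q_0)$,
the product for a tile takes one lookup and one addition.
We say that we have \emph{tile access} to a square if the code
and corner value of each of its tiles can be obtained in constant time.
By Lemma~\ref{lm-sub} with $s'=t$, the product for a square of side $s$
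with tile access takes time $O(s/t)$.

\begin{lemma}\label{lm-small}
Let $N\le\log^8 n$ be a multiple of $t$, and let $\sigma$ be given in packed form.
After preprocessing in time $O((N/t)^2)$, the product \eqref{eq-prod}
can be computed for any packed $X$ in time $O(N/t)$.
\end{lemma}
\begin{proof}
We store the codes and corner values of all tiles.
Fix $p_0$, and run through $q_0=0,t,2t,\ldots$
The second part of each code is a lookup on $p_0$ and $t$ elements of $\sigma$.
For $q_0=0$, the first part is all ones, and the corner value is $p_0$.
To advance $q_0$ by $t$, clear the bits at the positions $\sigma(r)$,
$q_0<r\le q_0+t$, that fall within the tile, and decrease the corner value
by the number of these $r$ with $\sigma(r)\le p_0$.
Both updates are lookups on the current code. \qed
\end{proof}

For large permutations we cannot afford to store all tiles.
Instead, we recover them on demand from local ranks.

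\begin{lemma}\label{lm-large}
Let $N=2n$, and let $\pi$ be given.
After preprocessing in time $O(n\log^3 n)$, the product \eqref{eq-prod}
can be computed for any packed $X$ in time $O(n/t)$.
\end{lemma}
\begin{proof}
By two applications of Lemma~\ref{lm-sub}; see Appendix~\ref{a-large}. \qed
\end{proof}

\section{Quasi-local string comparison on demand}

The quasi-local problem of \cite{T07} asks for an implicit highest-score matrix
for each prescribed substring of $a$.
For exon assembly it is enough to be able to apply these matrices to vectors.
We provide this for all substrings of $a$ at once.

Fix $0<\eps\le1$, and let $\rho$ be the least power of $2$
that is at least $\log^{\eps/3}n$. Put $G_\ell=t\rho^\ell$.
Let $\ell_0=O(1/\eps)$ be the least index with $G_{\ell_0}\ge\log^6 n$,
and put $g=G_{\ell_0}$. For large $n$, we have $2g\le\log^8 n$.
Call an interval
\begin{itemize}
\item \emph{short}, if it lies in a canonical interval of length $t$;
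\item \emph{medium of level $\ell<\ell_0$}, if its ends are multiples of $G_\ell$
and it lies in a canonical interval of length $G_{\ell+1}$;
\item \emph{long}, if its ends are multiples of $g$.
\end{itemize}
Every interval is a concatenation of at most $2\ell_0+3$ intervals of these types.
To see this, cut it at the first and last multiples of $G_0$ that it contains,
cut the middle part at its first and last multiples of $G_1$,
and continue up to $G_{\ell_0}$, stopping early if there is no such multiple.

For a positive multiple $c\le n$ of $g$, let $h$ be the largest power of $2$ dividing $c$.
The long intervals $[i:c]$ with $c-h\le i<c$,
and $[c:j]$ with $c<j<c+h$, will be called \emph{basic}.
There are $O((n/g)\log n)$ of them.
A long interval $[i:j]$, $i<j$, splits into at most two basic ones,
at the point $c\in[i+1:j]$ divisible by the largest power of $2$.

\begin{algo}[Strip products]\label{alg-strip}
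\step{Input:} strings $a$, $b$ of length $n$.
\step{Output:} a data structure that, given $i\le j$ and a packed
unit-step vector $X$, returns the packed vector $\Phi_{i,j}(X)$ in time $O(n/t)$.
\step{Description.} The structure is built in three phases.

\phase{First phase.}
We reduce the alphabet locally, as in \cite{BFC,Grabowski}.
After sorting, characters are integers of size $O(n)$.
For each canonical interval of length $g$, we give the characters of its
substring names in $[1:g]$.
We store packed copies of the renamed substring and of the renamed string $b$,
in which all other characters become $0$.
A block of width $t$ and height at most $t$ within this interval
can now be applied to bits, or to labels in $[1:2g]$, by one lookup.

\phase{Second phase.}
For each medium interval of level $\ell$, we cut its strip into blocks
of width $G_{\ell+1}$. Each block has at most $2g$ wires.
We compute its packed permutation $\sigma$ by running the labels through
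its $t\times t$ subblocks, one lookup for each
(compare the micro-blocks of \cite{Tbook}).
We then preprocess the permutation by Lemma~\ref{lm-small}.

\phase{Third phase.}
Each canonical interval of length $g$ is medium,
so the permutations of the $g\times g$ blocks of its strip are known.
We unpack them and merge them in a balanced binary tree by Lemma~\ref{lm-mult},
each merge involving only the wires of the two blocks concerned.
This gives the permutation of the strip.

We now regard every strip $[i:j]$ as a network on the $2n$ wires
of the whole dag, acting on wires $n-j+1,\ldots,2n-i$.
We take the basic intervals in order of increasing length.
Each has length $g$, or extends a shorter basic interval by a canonical
interval of length $g$. Its permutation is therefore obtained by at most one
application of Lemma~\ref{lm-mult}.
We preprocess it by Lemma~\ref{lm-large}.

\phase{Queries.}
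Split $[i:j]$ into $O(1)$ short, medium and basic intervals,
and apply their strips in turn.
A short strip takes $n/t$ lookups.
A medium strip is traversed from left to right, by applying Lemma~\ref{lm-small}
to each block and passing its right output bits on to the next block.
For a basic strip $[i':j']$, apply Lemma~\ref{lm-large} to the bit string made of
$n-i'$ ones, the $n$ increments of the current vector, and $i'$ zeros,
and read the output on wires $n-j'+1,\ldots,2n-j'$.
In all three cases we obtain the increments of the new vector
in time $O(n/t)$, and element $0$ is unchanged.

\step{Cost analysis.}
\phase{First phase.} The cost is $O(n\log n+n^2/g)$.

\phase{Second phase.}
Let $h=G_{\ell+1}$. Level $\ell$ has $O(\rho^2n/h)$ intervals.
Each of them has $n/h$ blocks, and each block costs $O((h/t)^2)$.
The total over the constant number of levels is
$O(n^2\rho^2/t^2)=O(n^2/\log^{2-\eps}n)$.

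\phase{Third phase.}
Each of the $n/g$ merge trees costs $O(n\log^2 n)$,
and each basic interval costs $O(n\log^3 n)$.
The total is $O(n^2\log^4 n/g)=O(n^2/\log^2 n)$.

The structure is thus built in time $O(n^2/\log^{2-\eps}n)$.
\end{algo}

\section{Sparse spliced alignment}\label{s-sparse}

\begin{algo}[Sparse spliced alignment]\label{alg-sparse}
\step{Input:} strings $a$, $b$; a set $E$ of $k$ candidate exons.
\step{Output:} a chain with the highest LCS score against $b$.
\step{Description.}
\phase{First phase.}
Run Algorithm~\ref{alg-strip} on $a$, $b$, and also on their reversals.

\phase{Second phase.}
Evaluate \eqref{eq-rec} for increasing $j$ on packed vectors, starting from $S_0=0$.
Each exon needs one strip product and one elementwise maximum.
If no exon ends at $j$, then $S_j$ is stored as a pointer to $S_{j-1}$.

\phase{Third phase.}
Trace the solution back from the original string lengths $(j,y)$, until $j=0$.
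If $S_j(y)=S_{j-1}(y)$, decrease $j$ by one.
Otherwise, recompute the products for the exons ending at $j$,
and output an exon $[i:j]$ that attains $S_j(y)$.
Apply its reversed strip to the unit-step vector $z\mapsto\min(0,z-n+y)$.
For $x\le y$, element $n-x$ of the result is $H_{i,j}(x,y)$,
because extending a substring of $b$ by one character gains at most $1$.
Scan $x=y,y-1,\ldots$ until $S_i(x)+H_{i,j}(x,y)=S_j(y)$,
and continue from $(i,x)$.

\step{Cost analysis.}
The first phase costs $O(n^2/\log^{2-\eps}n)$.
In the other two phases, each exon accounts for $O(1)$ vector operations
of cost $O(n/t)$. The scans take total time $O(n)$, since $y$ never increases.
\end{algo}

\begin{theorem}\label{th-sparse}
For every constant $\eps>0$, spliced alignment with $k$ candidate exons
and the LCS score can be solved in time
\[
O\Bigl(\frac{n^2}{\log^{2-\eps}n}+\frac{kn\log\log n}{\log n}\Bigr).
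\]
In particular, sparse spliced alignment can be solved in time
$O(n^2\log\log n/\log n)$.
\end{theorem}

Each exon may also carry its own integer weight,
which is simply added to its term in \eqref{eq-rec}.
This extends the theorem to edit scores with constant rational weights.
Indeed, the blow-up technique of \cite{T07,Tbook} expresses such a score,
up to scaling, as the LCS score of strings longer by a constant factor,
plus a term linear in the two string lengths.
The part of that term that depends on the chain is a sum of exon weights.

\section{Dense spliced alignment and real scores}\label{s-dense}

In this section, the edges of the alignment dag have arbitrary real scores,
each available in constant time.
The \emph{boundary matrix} of a block lists the highest path scores
from the nodes on its left and top sides to those on its bottom and right sides.
Given this matrix for an $h\times h$ block, and initial scores on the former nodes,
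the highest scores on the latter nodes, together with their origins,
can be found in time $O(h)$ \cite{SMAWK,CLZ}.
(An initial score of $-\infty$ can be replaced by a large negative number.)
This gives the following version of a construction from \cite{AALM,Schmidt}.

\begin{lemma}\label{lm-canon}
After preprocessing in time $O(n^2\log n)$, the vector $\Phi_{i,j}(X)$
can be computed in time $O(n)$ for any canonical $[i:j]$ and any $X$.
\end{lemma}
\begin{proof}
For $h=1,2,4,\ldots,n$, partition the dag into $h\times h$ blocks.
Each of the $O(h)$ rows of a block's boundary matrix is found in time $O(h)$,
by propagating scores from a single node through the block's four quadrants.
This costs $O(n^2)$ for each $h$.
A canonical strip of height $h$ consists of $n/h$ blocks,
and we propagate $X$ through them from left to right. \qed
\end{proof}

We also need the following Boolean $(\max,+)$-product algorithm,
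whose short proof we recall.

\begin{lemma}[\cite{Chan}]\label{lm-bool}
Given a Boolean matrix $B$ and a real matrix $T$, both of size $h\times h$,
all values $\max\{T(i,y):B(j,i)=1\}$, with indices $i$ attaining them,
can be computed in time $O(h^{(3+\omega)/2+\eps})$.
\end{lemma}
\begin{proof}
Sort each column of $T$, and split it into groups of
$L=\lceil h^{(\omega-1)/2}\rceil$ consecutive elements.
Multiply $B$ by the Boolean matrix whose $O(h^2/L)$ columns are
the indicator vectors of the groups. This takes time $O(h^{\omega+1+\eps}/L)$.
For every pair $(j,y)$, it identifies the highest group of column $y$
containing an $i$ with $B(j,i)=1$.
Scanning these groups takes time $O(h^2L)$. \qed
\end{proof}

The idea is now to let all exons with a common splitting point share
their strip products.
For $0\le\ell<\log_2 n$, write $f_\ell(j)=2^\ell\lfloor j/2^\ell\rfloor$
and $c_\ell(i)=f_\ell(i)+2^\ell$.
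The \emph{level} of an exon $[i:j]$ is the position $\ell$ of the highest bit
in which $i$ and $j$ differ; recall that $j<n$ by padding.
For this $\ell$, the point $c_\ell(i)=f_\ell(j)$ is an odd multiple of $2^\ell$. Put
\[
P_{\ell,i}=\Phi_{i,c_\ell(i)}(S_i),\qquad
Q_{\ell,j}=\max\{P_{\ell,i}:[i:j]\in E\text{ has level }\ell\},
\]
where an empty maximum is $-\infty$.
Since strip products commute with maximum,
\begin{equation}\label{eq-level}
\max_{[i:j]\in E}\Phi_{i,j}(S_i)=\max_\ell\ \Phi_{f_\ell(j),j}(Q_{\ell,j}).
\end{equation}

\begin{algo}[Spliced alignment with real scores]\label{alg-dense}
\step{Input:} strings $a$, $b$; real edge scores; a set $E$ of $k$ candidate exons.
\step{Output:} a chain with the highest score against $b$.
\step{Description.}
Run the preprocessing of Lemma~\ref{lm-canon}.
For $j=0,\ldots,n-1$, perform the following steps;
for $j=0$, only the last one is needed.
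\begin{enumerate}
\item Let $h=2^\ell$ be the largest power of $2$ dividing $j$.
Compute $Q_{\ell,j'}$ for all $j\le j'<j+h$.
These vectors depend only on the known vectors $P_{\ell,i}$ with $j-h\le i<j$.
After this step, every $Q_{\ell',j}$ with a non-empty maximum is known,
since $f_{\ell'}(j)\le j$.
\item Starting from $V_\ell=Q_{\ell,j}$ at the top level, compute for decreasing $\ell$
\[
V_\ell=\max\bigl(Q_{\ell,j},\ \Phi_{f_{\ell+1}(j),f_\ell(j)}(V_{\ell+1})\bigr).
\]
Then $V_0$ equals \eqref{eq-level}, and $S_j=\max(S_{j-1},V_0)$.
\item Compute $P_{0,j}=\Phi_{j,j+1}(S_j)$, and then
$P_{\ell+1,j}=\Phi_{c_\ell(j),c_{\ell+1}(j)}(P_{\ell,j})$ for increasing $\ell$.
\end{enumerate}
Every maximum is stored with an argument attaining it.
The chain is recovered by following these arguments backwards.

\step{Cost analysis.}
All intervals in steps 2 and 3 are canonical or have length $0$.
By Lemma~\ref{lm-canon}, these steps cost $O(n^2\log n)$ overall.
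Performed directly, step 1 costs $O(n^2\log n+kn)$ overall.
Alternatively, one execution of step 1 consists of $O(n/h)$ instances of
Lemma~\ref{lm-bool} of size $h$.
There are $O(n/h)$ executions for each $h$, so the overall cost is
$\sum_h O\bigl((n/h)^2h^{(3+\omega)/2+\eps}\bigr)=O(n^{(3+\omega)/2+\eps})$.
\end{algo}

\begin{theorem}\label{th-dense}
For every constant $\eps>0$, spliced alignment with $k$ candidate exons
and arbitrary real substitution, insertion and deletion scores can be solved in time
\[
O\bigl(\min(n^2\log n+kn,\ n^{(3+\omega)/2+\eps})\bigr).
\]
\end{theorem}

With $\omega<2.3714$ \cite{ADVXXZ}, the second bound is $O(n^{2.686})$.
With the recently announced $\omega\le9/4$ \cite{OAI}, it becomes $O(n^{2.626})$.
Any better exponent above $2$ in Lemma~\ref{lm-bool} carries over to the theorem.

\section{Lower bounds}

Two standard hypotheses concern the detection of a $q$-clique in a graph
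with $N$ nodes, for constant $q$; see \cite{ABV18}.
The first states that no combinatorial algorithm
(informally, one avoiding fast matrix multiplication)
runs in time $O(N^{q-\eps})$.
The second states that no algorithm improves polynomially on the time
$N^{\omega q/3}$ of \cite{NP}.
Our reductions are elementary and do not themselves depend on either hypothesis.

\begin{lemma}\label{lm-clique}
Fix integers $1\le p\le r$.
Detecting a $(2p+r)$-clique in a graph with $N$ nodes reduces,
in time $O(N^{r+1}+N^{2p})$, to one instance of spliced alignment with the LCS score,
five letters, string lengths $\Theta(N^{r+1})$, and at most $3N^{2p}$ candidate exons.
\end{lemma}
\begin{proof}
See Appendix~\ref{a-clique}. \qed
\end{proof}

\begin{theorem}\label{th-lower}
Consider spliced alignment with the LCS score over five letters.
\begin{enumerate}
\item Let $0<\gamma\le2$ and $\eps>0$.
An algorithm for $k\le n^\gamma$ running in time $O(n^{1+\gamma-\eps})$
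yields, for some $q$, a $q$-clique algorithm running in time $O(N^{q-1})$.
If the former is combinatorial, then so is the latter.
\item Let $2\le\eta<\omega$.
An algorithm for unrestricted $k$ running in time $O(n^\eta)$
yields, for some $q$, a $q$-clique algorithm running in time $O(N^{\omega q/3-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, take $r\ge\max(6/\eps,2/\gamma)$,
$p=\lfloor\gamma r/2\rfloor$ and $q=2p+r$.
For large $N$, the instance of Lemma~\ref{lm-clique} has $k\le n^\gamma$.
It is built in time $O(N^{q-1})$, and solved within the same bound, since
\[
(r+1)(1+\gamma-\eps)\le r+\gamma r+3-\eps r\le q+5-\eps r\le q-1.
\]
For the second claim, take $p=r$ and $q=3r$.
The total time is $O(N^{\eta(r+1)})$,
and $\eta(r+1)\le\omega r-1$ for large $r$. \qed
\end{proof}

\section{Conclusions}

We have shown that sparse spliced alignment can be solved in time
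$O(n^2\log\log n/\log n)$, that time $O(n^2\log n)$ suffices for arbitrary
real scores, and that the dense problem is truly subcubic.
Under the combinatorial clique hypothesis, the exponent of combinatorial algorithms
for $k=n^\gamma$ is exactly $1+\gamma$, for all $1\le\gamma\le2$.

Two gaps remain, and we have not been able to close them.
In the sparse case, our bound exceeds the best bounds for plain LCS
by roughly a factor of $\log n$.
Removing this factor would require spending less time on an exon
than it takes to read one packed score vector.
In the dense case, the exponent for general algorithms lies between $\omega$
(conditionally) and $(3+\omega)/2$.
The question of non-linear gap penalties, raised in \cite{T07}, also stays open.

\appendix

\section{Proof of Lemma~\ref{lm-large}}\label{a-large}

Let $s$ be the least power of $2$ that is at least $t\log^2 n$.
Divide $D$ regularly into squares of side $s$.
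We show that tile access to any one of them can be set up in time $O(\log^2 n)$.
The product for such a square then takes time $O(\log^2 n+s/t)=O(s/t)$,
and Lemma~\ref{lm-sub} gives time $O(N/t)$ for the whole matrix.

\phase{Preprocessing.}
Build a range tree \cite{Bentley} on the points $(r,\pi(r))$, in time $O(n\log n)$.
It returns any element of $D$ in time $O(\log^2 n)$.
For each group $P=\{p_0+1,\ldots,p_0+s\}$, where $s$ divides $p_0$, store
\begin{itemize}
\item the sorted list of the values $\pi(r)$, $r\in P$;
\item the packed list of the ranks $\rk(r)\in[1:s]$ of $\pi(r)$ among these values;
\item the table $A(p,\kappa)=\#\{p_0<r\le p:\rk(r)\le\kappa\}$,
for $p\in[p_0:p_0+s]$ and $\kappa\in[0:s]$.
\end{itemize}
For each group $Q=\{q_0+1,\ldots,q_0+s\}$, where $s$ divides $q_0$,
store the same data for $\sigma$: the sorted list, the ranks $\rk'(r)$, and the table
$B(q,\lambda)=\#\{q_0<r\le q:\rk'(r)\le\lambda\}$.
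Each group takes time $O(s^2)$, so the total is $O(Ns)=O(n\log^3 n)$.

\phase{Set-up.}
Consider the square with corner $(p_0,q_0)$, and its groups $P$, $Q$. Define
\[
\kappa(q)=\#\{r\in P:\pi(r)\le q\},\qquad
\lambda(p)=\#\{r\in Q:\sigma(r)\le p\}.
\]
For $r\in P$, we have $\pi(r)\le q$ exactly when $\rk(r)\le\kappa(q)$.
For $r\in Q$, we have $\sigma(r)\le p$ exactly when $\rk'(r)\le\lambda(p)$.
Obtain $D(p_0,q_0)$ from the range tree, and the four values
$\kappa(q_0)$, $\kappa(q_0+s)$, $\lambda(p_0)$, $\lambda(p_0+s)$ by binary search.

\phase{Tile access.}
For any $(p,q)$ in the square, the following can now be evaluated in constant time:
\begin{align*}
\kappa(q)&=\kappa(q_0)+B(q,\lambda(p_0+s))-B(q,\lambda(p_0)),\\
\lambda(p)&=\lambda(p_0)+A(p,\kappa(q_0+s))-A(p,\kappa(q_0)),\\
D(p,q)&=D(p_0,q_0)-B(q,\lambda(p_0))+(p-p_0)-A(p,\kappa(q)).
\end{align*}
The first identity adds the number of $q_0<r\le q$ with $\sigma(r)\in P$,
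and the second is symmetric.
The third passes from $D(p_0,q_0)$ to $D(p_0,q)$,
and then adds the number of $p_0<r\le p$ with $\pi(r)>q$.

It remains to find the code of the tile with corner $(p,q)$.
Its bit for $p<r\le p+t$ tells whether $\rk(r)>\kappa(q)$.
Its clipped value for $q<r'\le q+t$ is $0$ if $\rk'(r')\le\lambda(p)$,
and is $t+1$ if $\rk'(r')>\lambda(p+t)$.
The remaining indices $r'$, in increasing order, are the images $\pi(r)$
of the indices $p<r\le p+t$ with $\kappa(q)<\rk(r)\le\kappa(q+t)$,
in increasing order of $\rk(r)$.
Thus the code is a function of $2t$ packed ranks and of the four numbers
$\kappa(q)$, $\kappa(q+t)$, $\lambda(p)$, $\lambda(p+t)$.
Each of these has $O(\log\log n)$ bits, so one lookup suffices. \qed

\section{Proof of Lemma~\ref{lm-clique}}\label{a-clique}

We use the letters $0$, $1$, $\$$, $*$, $\#$,
and coordinate gadgets of the kind familiar from LCS lower bounds \cite{ABV15,BK}.
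For $w,u\in\{0,1\}^d$, let $\txt(w)=w_1\$\,w_2\$\ldots w_d\$$.
Let $\pat(u)$ be obtained from $u$ by replacing each $0$ with $01\$$,
and each $1$ with $0\$$.
Both strings contain exactly $d$ letters $\$$.
Hence $\txt(w)$ is a subsequence of $\pat(u)$ if and only if $u\cdot w=0$.
The string $U=\pat(0,\ldots,0)$ contains every $\txt(w)$ as a subsequence.

\phase{Vectors.}
Let the nodes of the graph be $0,\ldots,N-1$, and put $Z=(2N)^r$.
The \emph{digits} $y_0,\ldots,y_{r-1}$ of an integer $y$
are those of $y\bmod Z$ in base $2N$.
Call $y$ an \emph{$r$-code} if its digits are pairwise adjacent nodes.
Call $x$ a \emph{$p$-code} if $0\le x<(2N)^p$
and $x_0,\ldots,x_{p-1}$ are pairwise adjacent nodes.
Vectors have $d=2Nr+1$ coordinates:
the pairs $(e,v)$ with $0\le e<r$ and $0\le v<2N$, and one \emph{flag}.
\begin{itemize}
\item The vector $w^y$ has $1$ at $(e,v)$ exactly when $y_e=v$.
Its flag is $1$ exactly when $y$ is not an $r$-code.
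\item For a $p$-code $x$, the vector $u^x$ has $0$ at $(e,v)$ exactly when
$v-x_e$ is a node adjacent to all of $x_0,\ldots,x_{p-1}$. Its flag is $0$.
\item The vector $u^\circ$ has $1$ at the flag only.
\end{itemize}
Thus $u^\circ\cdot w^z=0$ exactly when $z$ is an $r$-code.
In that case the addition $z+x$ has no carries.
So $u^x\cdot w^{z+x}=0$ exactly when every node of $z$
is adjacent to every node of $x$.
Note that $w^y$ depends only on $y\bmod Z$.

\phase{Strings.}
Put
\begin{align*}
b&=\#\,\txt(w^0)\,{*}\,\#\,\txt(w^1)\,{*}\,\#\ \ldots\ \#\,\txt(w^{4Z-1})\,{*}\,\#,\\
a&=F\,\#\,C_0\,\#\,C_1\,\#\ \ldots\ \#\,C_{3Z-1}\,\#\,F,
\end{align*}
where $F=(01\${*})^{|b|}$.
Here $C_0=\pat(u^\circ)\,{*}$.
For every $p$-code $x$, we set $C_{Z+x}=C_{2Z+x}=U\,\pat(u^x)\,{*}$.
All other $C_i$ equal $U{*}$.
There are three kinds of candidate exons:
\begin{itemize}
\item \emph{left}: for each $p$-code $x$, the prefix of $a$ ending just before $C_{Z+x}$;
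\item \emph{middle}: for each pair of $p$-codes $x$, $y$ that together form
a $2p$-clique, the substring starting just after the initial $U$ of $C_{Z+x}$
and ending just before $C_{2Z+y}$;
\item \emph{right}: for each $p$-code $y$, the suffix of $a$ starting
just after the initial $U$ of $C_{2Z+y}$.
\end{itemize}
The sizes and the construction time are as stated in the lemma.
We claim that some chain scores at least $|b|-Z$
if and only if the graph has a $(2p+r)$-clique.

\phase{From a chain to a clique.}
String $a$ has $3Z+1$ letters $\#$, and $b$ has $|b|-(4Z+1)$ letters other than $\#$.
A score of at least $|b|-Z$ therefore requires that all these letters are matched.
The first $\#$ of $a$ lies only in left exons,
the $\#$ just before $C_{2Z}$ only in middle exons,
and the last $\#$ only in right exons.
Any two exons of the same kind overlap, so the chain has exactly one of each kind.
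The gaps between them contain no $\#$.
Hence the chain is $a$ with the initial $U$ deleted from $C_{Z+x}$ and from $C_{2Z+y}$,
where $x$, $y$ form a $2p$-clique.

Between consecutive letters $\#$, the chain has exactly one $*$, and so does $b$.
Since every $*$ of $b$ is matched, consecutive letters $\#$ of the chain
are matched to consecutive letters $\#$ of $b$.
So there is a shift $z$ such that, for every $i$,
the string $\txt(w^{z+i})$ is a subsequence of what remains of $C_i$.
Taking $i=0$, $Z+x$, $2Z+y$, we get
\[
u^\circ\cdot w^z=u^x\cdot w^{z+x}=u^y\cdot w^{z+y}=0.
\]
The nodes of $x$, $y$, $z$ thus form a $(2p+r)$-clique.

\phase{From a clique to a chain.}
Split the clique into $p$-codes $x$, $y$ and an $r$-code $z<Z$.
Take the left exon of $x$, the middle exon of $x$, $y$, and the right exon of $y$.
Match the letters $\#$ of this chain to consecutive letters $\#$ of $b$,
starting with the one just before $\txt(w^z)$.
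For $i=0$, $Z+x$, $2Z+y$, the string $\txt(w^{z+i})\,{*}$ embeds in
what remains of $C_i$, by the three equalities above.
For all other $i$, it embeds because $C_i$ still contains $U$.
The remaining letters of $b$ other than $\#$ embed in the two copies of $F$.
The resulting score is $|b|-Z$. \qed

\end{document}
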